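\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\ii}{{\rm i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Enriques varieties of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An Enriques variety of index $d$ has holomorphic Euler characteristic one, a canonical bundle of order $d$ and a cyclic fundamental group of order $d$. We show that every $d\geq 2$ occurs once Gorenstein terminal singularities are allowed. For every prime $p\not\equiv 1\pmod 8$ we find an example of index $p$ without holomorphic forms. We also construct smooth projective varieties without holomorphic forms, with non-cyclic fundamental group, whose canonical bundle has as order an arbitrarily large power of two.
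\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface has holomorphic Euler characteristic one and its canonical bundle has order two. In answer to a question of Beauville, Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti~\cite{BNS} and Oguiso--Schr\"oer~\cite{OS} found higher dimensional analogues for which this order, called the index, is $3$ or $4$. Products give the indices $6$ and $12$. Which indices occur? Little is known about this problem, see Krug~\cite{Krug} and Laterveer~\cite{Laterveer}, and the recent results are negative. Billi--Giovenzana--Giovenzana--Grossi~\cite{BGGG} prove that manifolds of type OG10 have no free quotient. Macr\`i--Mongardi~\cite{MM} prove that an automorphism of odd prime order of a manifold of type $\mathrm{K3}^{[n]}$ always has a fixed point.

The difficulty comes from asking at the same time for a free action and for a non-zero Euler characteristic. Without the second condition one can use translations of an elliptic curve, and very large indices are known, see Esser--Totaro--Wang~\cite{ETW}. Without the first one arrives at the logarithmic Enriques varieties of Boissi\`ere--Camere--Sarti~\cite{BCS} and the primitive Enriques varieties of Denisi--R\'ios Ortiz--Tsakanikas--Xie~\cite{DRTX}, whose canonical cover may ramify over the singular locus.

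In this paper we keep both conditions and show that the index is nevertheless unbounded. In Theorem~\ref{th:all} we prove that \emph{every} integer $d\geq 2$ is the index of an Enriques variety, defined as in \cite{BNS} but with Gorenstein terminal singularities allowed. This settles the problem for minimal models. In Theorem~\ref{th:acyclic} we obtain, for every prime index $p\not\equiv 1\pmod 8$, an explicit example which has no holomorphic form of positive degree, like an Enriques surface. Theorem~\ref{th:smooth} concerns smooth varieties: if the fundamental group is not required to be cyclic, there are projective manifolds without holomorphic forms whose canonical bundle has order $2^k$, for any $k$. As far as we know, these are the first examples of unbounded index with Euler characteristic one and \'etale canonical cover.

We do not construct new free quotients of irreducible symplectic manifolds, and the problem for smooth varieties with cyclic fundamental group is not solved here. Proposition~\ref{prop:smooth} shows that one of these two hypotheses has to be given up to get unbounded indices, unless there are irreducible symplectic manifolds with arbitrarily large second Betti number.

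\section{The index of an Enriques variety}

We work over $\IC$ and write $\chi(X)$ for $\chi(X,\cO_X)$. A \emph{Calabi--Yau manifold} is a simply connected projective manifold $X$ with $K_X=0$ and $H^i(X,\cO_X)=0$ for $0<i<\dim X$. A connected projective variety $Y$ is called \emph{acyclic} if $H^i(Y,\cO_Y)=0$ for all $i>0$.

\subsection{Smooth Enriques varieties}

Following \cite{BNS}, a connected compact K\"ahler manifold $Y$ is an \emph{Enriques variety of index} $d\geq 2$ if
\begin{equation}\label{eq:Enriques}
K_Y \text{ has order } d \text{ in }\Pic(Y),\qquad \chi(Y)=1,\qquad \pi_1(Y)\cong\IZ/d\IZ.
\end{equation}
We use the following result of \cite{BNS,OS}: for $d=2,3,4$ there is a projective irreducible symplectic manifold of dimension $2d-2$ with a free action of $\IZ/d\IZ$, and the quotient is an Enriques variety of index $d$. These quotients are acyclic, because $\chi=1$ and the cohomology of the structure sheaf lies in even degrees.

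Let $f$ be an automorphism of a product $X_1\times\cdots\times X_r$ which permutes the factors. For a cycle of length $\ell$ of this permutation, $f^\ell$ induces an automorphism of each factor in the cycle. These automorphisms are conjugate, and we call any of them the \emph{return map} of the cycle. A fixed point of $f$ is determined by one coordinate in each cycle. This gives the following well-known criterion, see for instance \cite{Krug}.

\begin{lemma}\label{lem:return}
The automorphism $f$ has a fixed point if and only if each of its return maps has one.
\end{lemma}

\begin{proposition}\label{prop:smooth}
Let $Y$ be a connected compact K\"ahler manifold with $\chi(Y)\neq 0$ and $K_Y$ of finite order $d$, and let $X$ be its universal cover.
\begin{enumerate}
\item\label{item:odd} If an odd prime $p$ divides $d$, then $X$ has an irreducible symplectic factor of dimension at least four with a free action of $\IZ/p\IZ$.
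\item\label{item:cyclic} Assume that $Y$ is an Enriques variety and that $p^k>2$ is the largest power of a prime $p$ dividing $d$. Then $X$ has an irreducible symplectic factor with a free action of $\IZ/p^k\IZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\chi(Y)\neq 0$, the decomposition theorem \cite{B1} shows that $G\coloneqq\pi_1(Y)$ is finite and that $X$ is a product of even dimensional Calabi--Yau manifolds, with $\chi=2$, and irreducible symplectic manifolds, with $\chi=n+1$ in dimension $2n$. The group $G$ permutes the factors \cite[\S3]{B2}. It acts on the volume form by a character $v$ of order $d$, so $d$ divides $|G|$.

Let $h\in G$ have prime order $p$. Its cycles have length $1$ or $p$, and the return map of a cycle of length $p$ is the identity. By Lemma~\ref{lem:return}, $h$ preserves a factor $X_1$ and has no fixed point on it. Thus $p$ divides $\chi(X_1)$, which proves (\ref{item:odd}).

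For (\ref{item:cyclic}), let $g\in G$ have order $p^k$ and take $h=g^{p^{k-1}}$. The stabilizer of the factor $X_1$ in $\langle g\rangle$ has order $p^b$ with $b\geq 1$. It acts freely on $X_1$, since each of its non-trivial subgroups contains $h$. The orbit of $X_1$ consists of $p^a$ factors, where $a+b=k$. Hence $p^{bp^a}$ divides $\chi(X)=d$, that is, $b(p^a-1)\leq a$. So either $a=0$, which is the assertion, or $p=2$ and $a=b=1$.

In the second case $g$ has order four and exchanges two factors, with an involution as return map. All other factors have odd Euler characteristic, so they are symplectic of dimension $2n$ with $n$ even. Their return maps multiply the symplectic form by a fourth root of unity, and therefore the volume form by $\pm1$. This gives $v(g)=\pm1$, which is impossible because $v$ is injective.
\end{proof}

If $\IZ/q\IZ$ acts freely on an irreducible symplectic manifold, then $\varphi(q)<b_2$ by \cite[Proposition 2.9]{OS}. A bound for the second Betti numbers of the symplectic factors thus bounds the index of a smooth Enriques variety.

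\subsection{Terminal Enriques varieties}

\begin{definition}
A \emph{terminal Enriques variety of index} $d\geq 2$ is a projective variety $Y$ with $\IQ$-factorial Gorenstein terminal singularities which satisfies (\ref{eq:Enriques}).
\end{definition}

Our main results are the following three theorems. They are proved in \S\ref{s:all}, \S\ref{s:Fermat} and \S\ref{s:smooth} respectively.

\begin{theorem}\label{th:all}
For every $d\geq 2$ there exists a terminal Enriques variety of index $d$ with only quotient singularities.
\end{theorem}

\begin{theorem}\label{th:acyclic}
Let $d=2^ap_1\cdots p_r\geq 2$, where $a\leq 2$ and the $p_i$ are distinct odd primes, none of them congruent to $1$ modulo $8$. There exists an acyclic terminal Enriques variety of index $d$ with only quotient singularities.
\end{theorem}

\begin{theorem}\label{th:smooth}
For every $k\geq 1$ there exists a smooth acyclic projective variety whose canonical bundle has order $2^k$ and whose universal cover is a product of K3 surfaces and Calabi--Yau manifolds.
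\end{theorem}

A resolution of quotient singularities changes neither the cohomology of the structure sheaf nor the fundamental group \cite[Theorem 7.8]{Kollar}, and a resolution of terminal singularities does not change the plurigenera. So the first two theorems have the following birational form.

\begin{corollary}
For every $d\geq 2$ there is a smooth projective variety with fundamental group $\IZ/d\IZ$, with $\chi=1$, and with plurigenera $P_m=1$ if $d$ divides $m$ and $P_m=0$ otherwise. For $d$ as in Theorem~\ref{th:acyclic}, it can be chosen without holomorphic forms of positive degree.
\end{corollary}

The third theorem and Proposition~\ref{prop:smooth}(\ref{item:odd}) give a complete answer in the absence of higher dimensional symplectic factors.

\begin{corollary}
Consider the connected compact K\"ahler manifolds with $\chi=1$ and torsion canonical bundle whose universal cover has no irreducible symplectic factor of dimension at least four. The orders of their canonical bundles which exceed one are exactly the numbers $2^k$ with $k\geq 1$.
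\end{corollary}

Taking products with an Enriques fourfold of index three, one also gets smooth acyclic varieties whose canonical bundle has order $3\cdot 2^k$.

\subsection{Finite quotients}\label{ss:quotients}

The \emph{age} of a matrix of finite order with eigenvalues $e^{2\pi\ii\theta_j}$, $0\leq\theta_j<1$, is $\sum\theta_j$. We call a normal projective variety \emph{admissible} if it is locally analytically of the form $\IC^n/N$, where $N\subset\mathrm{SL}_n(\IC)$ is finite and all its non-trivial elements have age at least two. By the Reid--Tai criterion \cite{Reid}, an admissible variety has $\IQ$-factorial Gorenstein terminal singularities. Admissibility is preserved by products, \'etale covers and free finite quotients.

If $K_X=0$ and a finite group $G$ acts on $X$, then $G$ acts on the volume form of $X$ by a character $v\colon G\to\IC^*$, the \emph{volume character}.

\begin{lemma}\label{lem:free}
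Let $X$ be admissible and simply connected with $K_X=0$, let a finite group $G$ act freely on $X$, and set $Y\coloneqq X/G$. Then $\pi_1(Y)\cong G$, $\chi(X)=|G|\,\chi(Y)$, and the order of $K_Y$ in $\Pic(Y)$ is the order of $v$.
\end{lemma}

\begin{proof}
The first assertion is clear, and the second holds for all \'etale covers \cite[Example 18.3.9]{Fulton}. The bundle $mK_Y$ is trivial if and only if the $m$-th power of the volume form of $X$ is invariant.
\end{proof}

Two further facts will be used for actions with fixed points. First, for a finite group $\Gamma$ acting on a projective manifold $Z$, Hodge symmetry gives
\begin{equation}\label{eq:forms}
\dim H^i(Z/\Gamma,\cO_{Z/\Gamma})=\dim H^0(Z,\Omega^i_Z)^\Gamma.
\end{equation}
Second, if a discrete group acts properly discontinuously on a simply connected complex variety and is generated by elements having fixed points, then the quotient is simply connected. This is a theorem of Armstrong \cite{Armstrong}.

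\section{Products of Fermat hypersurfaces}\label{s:Fermat}

The examples of \cite{BNS} combine a translation of an elliptic curve with a complex multiplication, whose order is necessarily small. We replace the elliptic curve by a Fermat hypersurface, which has automorphisms of both kinds of any odd prime order. As in the construction of flat manifolds, fixed points are avoided by covering a group with kernels of characters; see \cite{BG} for such an action of $(\IZ/3\IZ)^2$. Here one line is deliberately left uncovered, which keeps the Euler characteristic from vanishing.

\subsection{The group action}\label{ss:action}

Let $p\geq 5$ be a prime, $\zeta\coloneqq e^{2\pi\ii/p}$ and
$$
F\coloneqq\{x_0^p+\cdots+x_{p-1}^p=0\}\subset\IP_{p-1}.
$$
This is a Calabi--Yau manifold of odd dimension $p-2$. A diagonal matrix of $p$-th roots of unity multiplies its volume form by the determinant. Consider the commuting automorphisms
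$$
t\coloneqq\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1}),\qquad r\coloneqq\mathrm{diag}(\zeta,1,\ldots,1).
$$
The automorphism $t$ preserves the volume form. The group $\langle t\rangle$ acts freely on $F$, since the coordinate points do not lie on $F$. For $b\in\IF_p^*$, the automorphism $r^b$ multiplies the volume form by $\zeta^b$. Its fixed locus on $F$ is the divisor $\{x_0=0\}$, with normal eigenvalue $\zeta^b$.

Let $H\subset\IF_p^*$ be a subgroup of even order, and set
$$
I_0\coloneqq\{0\}\times H,\qquad I_1\coloneqq\{1\}\times\IF_p^*,\qquad I\coloneqq I_0\sqcup I_1,\qquad Z\coloneqq F^I.
$$
We let $(j,a)\in\IF_p^2$ and $h\in H$ act on $z=(z_{e,u})_{(e,u)\in I}\in Z$ by
$$
((j,a)\,z)_{e,u}\coloneqq t^jr^{ej+ua}(z_{e,u}),\qquad (h\,z)_{e,u}\coloneqq z_{e,uh}.
$$
Then $h\,(j,a)\,h^{-1}=(j,ha)$, so we obtain an action of the group
$$
\Gamma\coloneqq\IF_p\times N,\qquad N\coloneqq\IF_p\rtimes H.
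$$
We write $(j,a,h)$ for $(j,a)\circ h$, so that $N=\{j=0\}$. If $h\neq 1$ has order $\ell$, then $1+h+\cdots+h^{\ell-1}=0$, hence
\begin{equation}\label{eq:power}
(j,a,h)^\ell=(\ell j,0,1).
\end{equation}

\begin{lemma}\label{lem:action}\text{}
\begin{enumerate}
\item\label{item:free} No element of $\Gamma\setminus N$ has a fixed point on $Z$.
\item\label{item:age} Every non-trivial element of $N$ has fixed points, and has age at least two at each of them.
\item\label{item:volume} The element $(j,a,1)$ multiplies the volume form of $Z$ by $\zeta^{-j}$. If $(p-1)/|H|$ is odd, then $H$ preserves the volume form.
\end{enumerate}
\end{lemma}

\begin{proof}\text{}
\par\noindent(1) Let $j\neq 0$. The element $(j,0,1)$ acts by $t^j$ on the factor $(0,1)$. For $a\neq 0$, the element $(j,a,1)$ acts by $t^j$ on the factor $(1,-j/a)$. So these elements have no fixed point. For $h\neq 1$, use (\ref{eq:power}) and the fact that $\ell$ is prime to $p$.

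\par\noindent(2) For $a\neq 0$, the element $(0,a,1)$ acts on each factor by a non-trivial power of $r$, so it has fixed points. The factors in $I_1$ contribute $\sum_{b=1}^{p-1}b/p=(p-1)/2\geq 2$ to its age. Let $h\neq 1$ have order $\ell$. All cycles of $(0,a,h)$ have length $\ell$, and by (\ref{eq:power}) all return maps are the identity. So there are fixed points. At each of them every $\ell$-th root of unity is an eigenvalue with multiplicity $\dim Z/\ell$. The age is $\frac{\ell-1}{2\ell}\dim Z$, which exceeds two because $\dim Z\geq 18$.

\par\noindent(3) The elements of a non-trivial subgroup of $\IF_p^*$ add up to zero, so
$$
\sum_{(e,u)\in I}(ej+ua)=(p-1)j=-j.
$$
Since $\dim F$ is odd, a permutation of the factors multiplies the volume form by its sign. A generator of $H$ acts on $I$ with $1+(p-1)/|H|$ cycles, all of even length. It is therefore an even permutation when $(p-1)/|H|$ is odd.
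\end{proof}

Fix an ordering of $I$. For $S\subset I$, let $\omega_S$ be the exterior product of the volume forms of the factors in $S$. By the K\"unneth formula, the $\omega_S$ form a basis of the space of holomorphic forms on $Z$. The group $H$ permutes them up to sign, and
\begin{equation}\label{eq:weights}
(j,a,1)^*\omega_S=\zeta^{\sum_{(e,u)\in S}(ej+ua)}\,\omega_S.
\end{equation}

\begin{corollary}\label{cor:blocks}
For every prime $p$ there is an even dimensional, simply connected, admissible variety $X_p$ with $K_{X_p}=0$ and $\chi(X_p)>0$ on which $\IZ/p\IZ$ acts freely.
\end{corollary}

\begin{proof}
For $p=2,3$, take the universal cover of the Enriques variety of index $p$ recalled above. For $p\geq 5$, take $H=\{\pm1\}$ and let $X_p$ be the quotient of $Z$ by the group of elements $(0,a,1)$. It has dimension $(p-2)(p+1)$. By Lemma~\ref{lem:action} and Armstrong's theorem it is admissible and simply connected, its canonical bundle is trivial, and $(1,0,1)$ generates a free action on it. By (\ref{eq:forms}) and (\ref{eq:weights}),
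$$
\chi(X_p)=\frac1p\sum_{a\in\IF_p^*}(1-\zeta^a)(1-\zeta^{-a})\prod_{u\in\IF_p^*}(1-\zeta^{ua})=\sum_{a\in\IF_p^*}(2-\zeta^a-\zeta^{-a})=2p.
$$
\end{proof}

\subsection{Enriques varieties without holomorphic forms}

\begin{proposition}\label{prop:acyclic}
Let $p\geq 5$ be a prime with $p\not\equiv 1\pmod 8$, and let $H$ be the Sylow $2$-subgroup of $\IF_p^*$. Then $Z/\Gamma$ is an admissible acyclic terminal Enriques variety of index $p$. Its dimension is $(p-2)(p+1)$ if $p\equiv 3\pmod 4$, and $(p-2)(p+3)$ if $p\equiv 5\pmod 8$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:action}(\ref{item:age}),(\ref{item:volume}) and Armstrong's theorem, $X\coloneqq Z/N$ is admissible and simply connected with $K_X=0$. By Lemma~\ref{lem:action}(\ref{item:free}),(\ref{item:volume}), the group $\Gamma/N\cong\IZ/p\IZ$ acts freely on $X$, with a volume character of order $p$. In view of Lemma~\ref{lem:free} and (\ref{eq:forms}), it remains to show that every $\Gamma$-invariant holomorphic form on $Z$ is constant.

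Suppose that $\omega_S$, with $S\neq\emptyset$, has a non-zero coefficient in an invariant form. By (\ref{eq:weights}), invariance under $(1,0,1)$ implies that $p$ divides $|S\cap I_1|$. As $|I_1|=p-1$, we get $S\subset I_0$, and we regard $S$ as a subset of $H$. Invariance under $(0,1,1)$ then gives $\sum_{u\in S}u=0$.

The group $H$ has order two or four and its elements add up to zero. Neither $S$ nor its complement can therefore consist of one element. So $S=H$, or $S=\{u,-u\}$ for some $u$. In the first case let $h$ be a generator of $H$, and in the second let $h=-1$. Then $h$ preserves $S$ and permutes it in a single cycle of even length. The volume form of $F$ has odd degree, so $h^*\omega_S=-\omega_S$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acyclic}]
We have admissible acyclic examples for the indices $2$, $3$ and $4$, and for every prime $p\geq 5$ with $p\not\equiv1\pmod 8$. A product of such examples with pairwise coprime indices is admissible and acyclic, and satisfies (\ref{eq:Enriques}) with $d$ the product of the indices.
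\end{proof}

\begin{remark}
For $p=5$, the variety is the quotient of a product of eight Fermat quintic threefolds by a group of order $100$. For $p\equiv 1\pmod 8$ the same construction does not give an acyclic variety. Indeed, if $u$ has order eight, the stabilizer of $S=\{\pm1,\pm u\}$ in $H$ is $\{\pm1\}$ and fixes $\omega_S$, so the sum of the $H$-translates of $\omega_S$ is a non-zero invariant form. We do not know whether acyclic terminal Enriques varieties exist for all indices.
\end{remark}

\section{Construction of Enriques varieties of any index}\label{s:all}

We first construct free actions of an arbitrary finite group, with prescribed volume character and negative Euler characteristic. We then bring the Euler characteristic to one by taking a symmetric power.

\subsection{Free actions with negative Euler characteristic}

\begin{proposition}\label{prop:negative}
Let $G$ be a finite group and $\tau\colon G\to\IC^*$ a character. There is a simply connected admissible variety $X$ of even dimension at least four, with $K_X=0$, on which $G$ acts freely with volume character $\tau$, and such that $\chi(X/G)$ is negative and even.
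\end{proposition}

\begin{proof}
We take a product of three factors.

\par\noindent{\it Step 1. A free action.}\\
We use the standard coinduction argument. Let $C\subset G$ be a subgroup of prime order $p$. Let it act freely on the variety $X_p$ of Corollary~\ref{cor:blocks}, and set
$$
X_C\coloneqq\{f\colon G\to X_p\mid f(cx)=cf(x)\text{ for all }c\in C,\ x\in G\}\cong X_p^{[G:C]}.
$$
The group $G$ acts on $X_C$ by $(gf)(x)=f(xg)$. For $c\in C\setminus\{1\}$ one has $(cf)(1)=cf(1)\neq f(1)$, so $C$ acts freely. Every non-trivial subgroup of $G$ contains a subgroup of prime order, so $G$ acts freely on $X'\coloneqq\prod_C X_C$. In particular $\chi(X')/|G|$ is a positive integer. Let $v'$ be the volume character of this action.

\par\noindent{\it Step 2. The volume character.}\\
Set $n\coloneqq4|G|$ and let $\Phi\subset\IP_{n-1}$ be the Fermat hypersurface of degree $n$. It is a Calabi--Yau manifold of even dimension, so $\chi(\Phi)=2$. Let $g\in G$ act on $\Phi$ by multiplying the first coordinate by the $n$-th root of unity $\tau(g)v'(g)^{-1}$. The volume character of this action is $\tau/v'$.

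\par\noindent{\it Step 3. The sign.}\\
Let $\rho\coloneqq e^{2\pi\ii/3}$, $E\coloneqq\IC/\IZ[\rho]$ and $T\coloneqq E^6/\langle\rho\rangle$, with the trivial action of $G$. The scalar matrices $\rho$ and $\rho^2$ lie in $\mathrm{SL}_6(\IC)$ and have ages $2$ and $4$. So $T$ is admissible and $K_T=0$. The group $\IZ[\rho]^6\rtimes\langle\rho\rangle$ is generated by its elements which are not translations, and each of these has a fixed point on $\IC^6$. So $T$ is simply connected. The invariant forms on $E^6$ are those of degrees $0$, $3$ and $6$, hence $\chi(T)=1-20+1=-18$.

\medskip
The variety $X\coloneqq X'\times\Phi\times T$ has the required properties, with $\chi(X/G)=-36\,\chi(X')/|G|$.
\end{proof}

\subsection{Symmetric powers}

Symmetric powers of Calabi--Yau manifolds were used by Krug \cite{Krug} to produce stacks with prescribed cohomology of the structure sheaf. We need the following variant.

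\begin{lemma}\label{lem:sym}
Let $X$ be a simply connected admissible variety of even dimension $n\geq 4$ with $K_X=0$. Let a finite abelian group $G$ act freely on $X$ with volume character $\tau$. Set $Y_0\coloneqq X/G$ and $Y\coloneqq\Sym^mY_0$, where $m\geq 2$.
\begin{enumerate}
\item One has $Y\cong\widehat X/G$, where $\widehat X$ is a simply connected admissible variety with $K_{\widehat X}=0$ on which $G$ acts freely with volume character $\tau$.
\item The number $\chi(Y)$ is the coefficient of $s^m$ in $(1-s)^{-\chi(Y_0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}\text{}
\par\noindent(1) Locally, $Y$ is a product of quotients $(\IC^n)^k/(N_0^k\rtimes\kS_k)$, where $\IC^n/N_0$ is a local model of $Y_0$. Consider an element of $N_0^k\rtimes\kS_k$ and one of its cycles, of length $\ell$, whose return map has eigenvalues $e^{2\pi\ii\theta_j}$ with $0\leq\theta_j<1$. The cycle contributes the eigenvalues $e^{2\pi\ii(\theta_j+b)/\ell}$ for $0\leq b<\ell$. Its contribution to the age is thus
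$$
\sum_j\theta_j+\frac{n(\ell-1)}2.
$$
This is an integer, and it is at least two unless $\ell=1$ and the return map is trivial. So $Y$ is admissible.

Now $Y=X^m/(G^m\rtimes\kS_m)$. Let $K$ be the kernel of the homomorphism
$$
G^m\rtimes\kS_m\longrightarrow G,\qquad (g_1,\ldots,g_m;\sigma)\longmapsto g_1\cdots g_m,
$$
and set $\widehat X\coloneqq X^m/K$. By Lemma~\ref{lem:return}, an element has a fixed point on $X^m$ if and only if the product of the $g_i$ over each cycle of $\sigma$ is trivial. All such elements lie in $K$, so $G$ acts freely on $\widehat X$ with quotient $Y$. In particular $\widehat X$ is admissible.

The group $K$ is generated by the elements for which $\sigma$ is a transposition $(i,j)$, $g_ig_j=1$ and all other entries are trivial. They have fixed points, so $\widehat X$ is simply connected. As $n$ is even, $(g_1,\ldots,g_m;\sigma)$ multiplies the volume form of $X^m$ by $\tau(g_1\cdots g_m)$. The map $X^m\to\widehat X$ is \'etale in codimension one, so this form descends to a trivialization of $K_{\widehat X}$, on which $G$ acts by $\tau$.

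\par\noindent(2) By the K\"unneth formula, $H^*(Y,\cO_Y)$ is the $m$-th symmetric power of the super vector space $H^*(Y_0,\cO_{Y_0})$. If the even and odd parts of the latter have dimensions $b_+$ and $b_-$, the Euler characteristics of its symmetric powers have generating series $(1-s)^{b_-}/(1-s)^{b_+}$.
\end{proof}

\begin{theorem}\label{th:abelian}
Let $G$ be a finite abelian group and $\tau$ a character of $G$. There is a simply connected admissible variety $\widehat X$ with $K_{\widehat X}=0$ on which $G$ acts freely with volume character $\tau$, and such that $\chi(\widehat X/G)=1$.
\end{theorem}

\begin{proof}
Take $X$ as in Proposition~\ref{prop:negative} and apply Lemma~\ref{lem:sym} with $m\coloneqq-\chi(X/G)$. This is a positive even integer, so the coefficient of $s^m$ in $(1-s)^m$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Apply Theorem~\ref{th:abelian} to $G=\IZ/d\IZ$ and an injective character. By Lemma~\ref{lem:free}, the admissible variety $\widehat X/G$ satisfies (\ref{eq:Enriques}).
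\end{proof}

\section{Smooth varieties with canonical bundle of order $2^k$}\label{s:smooth}

We need two ingredients. One is a Calabi--Yau manifold on which a free involution commutes with an automorphism acting on the volume form with order $2^k$. The other is a free quotient of a power of a K3 surface, with Euler characteristic one, whose fundamental group surjects onto $\IZ/2^k\IZ$.

\subsection{Calabi--Yau manifolds with two commuting automorphisms}

\begin{proposition}\label{prop:W}
For every odd $n\geq 3$ there is a Calabi--Yau manifold $W$ of dimension $n-1$ with commuting automorphisms $\iota$ and $\alpha$ such that:
\begin{enumerate}
\item $\iota$ is a fixed point free involution and multiplies the volume form by $-1$;
\item $\alpha$ has order $2^n$ and multiplies the volume form by a primitive $2^n$-th root of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
The manifold $W$ is a smooth model of the Fermat hypersurface of degree $2^n$ in the weighted projective space $\IP(1,1,2,\ldots,2^{n-1})$. We describe it directly.

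\par\noindent{\it Step 1. Definition.}\\
Let $(\IC^*)^n$ act on $(\IC^2\setminus\{0\})^n$, with coordinates $(x_j,y_j)_{1\leq j\leq n}$, by
$$
x_j\mapsto\lambda_jx_j,\qquad y_j\mapsto\lambda_j\lambda_{j-1}^{-2}\,y_j,\qquad\text{where }\lambda_0\coloneqq1.
$$
The action is free. The quotient $B$ is a tower of $\IP_1$-bundles, hence a smooth projective toric variety of dimension $n$. Set $d_j\coloneqq2^{n+1-j}$ and
$$
f_0\coloneqq1,\qquad f_j\coloneqq x_j^{d_j}+y_j^{d_j}f_{j-1}\quad(1\leq j\leq n).
$$
By induction, $f_j$ has weight $\lambda_j^{d_j}$. So $f_n$ has weight $\lambda_n^2$, which is also the weight of $\prod x_jy_j$. Therefore $W\coloneqq\{f_n=0\}$ is an anticanonical divisor of $B$.

\par\noindent{\it Step 2. Smoothness.}\\
We show by induction that $df_j\neq 0$ at every zero of $f_j$. At such a point $y_j\neq 0$, since otherwise $x_j=0$ too. If $x_j\neq 0$, then $\partial f_j/\partial x_j\neq 0$. If $x_j=0$, then $f_{j-1}=0$ and $df_j=y_j^{d_j}\,df_{j-1}\neq 0$.

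\par\noindent{\it Step 3. The Calabi--Yau property.}\\
By adjunction $K_W=0$. One has $H^i(B,\cO_B)=0$ for $i>0$ and $H^i(B,K_B)=0$ for $i<n$. The sequence $0\to K_B\to\cO_B\to\cO_W\to0$ then shows that $W$ is connected and that $H^i(W,\cO_W)=0$ for $0<i<n-1$.

The open set of $B$ where no $y_j$ vanishes is identified with $\IC^n$ by setting all $y_j=1$. In this chart, $W$ is the Brieskorn variety $1+\sum x_j^{d_j}=0$. It has the homotopy type of a wedge of $(n-1)$-spheres \cite[\S9]{Milnor}, so it is simply connected. As it is Zariski open in $W$, the manifold $W$ is simply connected.

\par\noindent{\it Step 4. The automorphisms.}\\
Let $\iota$ change the sign of every $x_j$, and let $\alpha$ multiply $x_1$ by a primitive $2^n$-th root of unity $\xi$; the other coordinates are left unchanged. These maps commute and preserve $f_n$. The rational form on $B$ given in the above chart by $dx_1\wedge\cdots\wedge dx_n/f_n$ has divisor $-W$, so its residue is the volume form of $W$. It is multiplied by $(-1)^n=-1$ under $\iota$, and by $\xi$ under $\alpha$.

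Finally, let $(x_j,y_j)$ represent a fixed point of $\iota$ on $B$. There is $\lambda\in(\IC^*)^n$ with
$$
\lambda_jx_j=-x_j,\qquad\lambda_j\lambda_{j-1}^{-2}\,y_j=y_j\qquad(1\leq j\leq n).
$$
If $\lambda_{j-1}^2=1$, these equations imply that exactly one of $x_j,y_j$ is zero and that $\lambda_j^2=1$. Since $\lambda_0=1$, this holds for all $j$. Then $f_j\neq 0$ for all $j$, by induction. So the point does not lie on $W$.
\end{proof}

\subsection{Free actions on powers of a K3 surface}

\begin{lemma}\label{lem:double}
Let a finite group $G$ act freely on a variety $V$, and let $\tau\colon G\to\IZ/m\IZ$ be a surjective homomorphism, with $m$ even. There is a subgroup $G'\subset G^m\rtimes\IZ/m\IZ$ of order $|G|^m$ which acts freely on $V^m$ and surjects onto $\IZ/2m\IZ$.
\end{lemma}

\begin{proof}
Index the factors by $i\in\IZ/m\IZ$. An element $(g;j)$ of $G^m\rtimes\IZ/m\IZ$ acts by $((g;j)z)_i=g_i\,z_{i-j}$, and the group law is
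$$
(g;j)(g';j')=\big((g_i\,g'_{i-j})_i\,;\,j+j'\big).
$$
Let $G'$ be the subgroup defined by $\sum_i\tau(g_i)=j$. It has order $|G|^m$.

A non-trivial element of $G'$ with $j=0$ has no fixed point, because some $g_i$ has none. If $j\neq 0$, the return maps are the products of the $g_i$ along the cycles. Their images under $\tau$ add up to $j$, so one of them is a non-trivial element of $G$. By Lemma~\ref{lem:return}, $G'$ acts freely.

Since $m$ is even, the square of a residue class modulo $m$ is well defined modulo $2m$. We may thus set
$$
\tau'(g;j)\coloneqq j^2-2A(g)\in\IZ/2m\IZ,\qquad A(g)\coloneqq\sum_i i\,\tau(g_i)\in\IZ/m\IZ.
$$
For two elements $(g;j)$ and $(g';j')$ of $G'$ one has
$$
\sum_i i\,\tau(g_i\,g'_{i-j})=A(g)+\sum_i(i+j)\,\tau(g'_i)=A(g)+A(g')+jj'.
$$
As $(j+j')^2-2jj'=j^2+j'^2$, the map $\tau'$ is a homomorphism on $G'$. It takes the value $1$ on any element with $j=1$, $\tau(g_0)=1$ and $g_i=1$ for $i\neq 0$.
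\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
For $k=1$ take an Enriques surface. Let $k\geq 2$ and let $S$ be a K3 surface with a fixed point free involution. Applying Lemma~\ref{lem:double} successively with $m=2,4,\ldots,2^{k-1}$, we obtain a group $G$ of order $2^q$ acting freely on $S^q$, where $q=2^{k(k-1)/2}$, and a surjection $\tau\colon G\to\IZ/2^k\IZ$. Every element of $G$ is composed of a permutation of the factors and of the involution on some factors. So it multiplies the volume form of $S^q$ by $\pm1$.

Choose an odd $n\geq k$ and let $W$, $\iota$, $\alpha$ be as in Proposition~\ref{prop:W}. The automorphism $\beta\coloneqq\alpha^{2^{n-k}}$ has order $2^k$ and multiplies the volume form by a primitive $2^k$-th root of unity $\eta$. Let $G\times\IZ/2\IZ$ act on $X\coloneqq S^q\times W$ by
$$
(g,\epsilon)(z,w)\coloneqq\big(gz,\ \beta^{\tau(g)}\iota^\epsilon w\big).
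$$
This action is free: if $g\neq 1$ there is no fixed point on $S^q$, and $(1,1)$ has none on $W$. Let $Y$ be the quotient.

The group has order $2^{q+1}=\chi(X)$, so $\chi(Y)=1$. Since $H^i(X,\cO_X)=0$ for odd $i$, the same is true for $Y$, and so $Y$ is acyclic. The volume character is $v(g,\epsilon)=\pm\eta^{\tau(g)}$. As $k\geq 2$, one has $v(g,\epsilon)^{2^{k-1}}=(-1)^{\tau(g)}$, so $v$ has order $2^k$. By Lemma~\ref{lem:free}, this is the order of $K_Y$.
\end{proof}

\begin{remark}
For $k=n=3$ the manifold $W$ is a K3 surface. We obtain a smooth acyclic variety of dimension $18$ with canonical bundle of order $8$, as the quotient of a product of nine K3 surfaces by a group of order $512$.
\end{remark}

\end{document}
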